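\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A universality theorem for hard disks in a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every finite connected complex is homotopy equivalent to a connected
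component of a configuration space of equal hard disks in the unit square. The
same is true in any other fixed rectangle. In particular, these spaces exhibit
all finitely presented fundamental groups and all torsion in homology.
\end{abstract}

\section{Introduction}

Fix a box $[0,1]\times[0,\lambda]$; the main case is the square, $\lambda=1$.
The {\em configuration space} $\Conf_\lambda(n,r)$ of $n$ hard disks of radius
$r$ consists of the $n$-tuples $(p_1,\dots,p_n)$ of points of the plane such that
\begin{itemize}
\item $p_i\in[r,1-r]\times[r,\lambda-r]$ for each $i$;
\item $|p_i-p_j|\ge 2r$ for $i\ne j$.
\end{itemize}

This is a compact semi-algebraic set, so each of its components is a finite
polyhedron. For small $r$ it has the homotopy type of the space of $n$ distinct
points in the plane, and for large $r$ it is empty. Diaconis \cite{Di} raised
the problem of understanding its topology in between. We determine which
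homotopy types occur among the components: all of them do.

\begin{thmA}
Let $\lambda>0$ and let $K$ be a compact connected smooth manifold, possibly
with boundary. There are $n$ and a nonempty open interval of radii $r$ for
which some component of $\Conf_\lambda(n,r)$ strongly deformation retracts onto
a subspace homeomorphic to $K$. This component projects homeomorphically onto a
component of the unordered space $\Conf_\lambda(n,r)/S_n$. One can take $n$
arbitrarily large and the density $\pi nr^2/\lambda$ arbitrarily close to $\pi/4$.
\end{thmA}

A finite complex is homotopy equivalent to a smooth regular neighborhood of
itself in a Euclidean space. This gives

\begin{corB}
The homotopy types of the components of the spaces $\Conf_\lambda(n,r)$, for
fixed $\lambda$, are exactly those of the finite connected complexes. Every
finitely presented group is the fundamental group of a component. For each
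$k\ge1$, every finitely generated abelian group is a direct summand of some
$H_k(\Conf_\lambda(n,r);\Z)$.
\end{corB}

In \S\ref{sec:real} we also deduce

\begin{corC}
No algorithm decides, given $n$, a rational $r$ and a point of $\Conf_1(n,r)$
with algebraic coordinates, whether the component of that point is simply
connected.
\end{corC}

\begin{rem}
Theorem A describes one component. It does not compute the Betti numbers of the
whole space, nor the range of radii for which the space is connected.
\end{rem}

Earlier results on the topology of round disks in a bounded container mostly
concern few disks or radii near the first critical one \cite{BBK,CGKM,Al,Ra}.
For disks in an infinite strip the homology is known, and it is free abelian
\cite{AM}. We know of no earlier example of torsion in the homology of
$\Conf_\lambda(n,r)$. More references are given in \S\ref{sec:hist}.

Our construction rests on buckling. Take a row of disks of diameter $1$ which is
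slightly too long for the box. If its $i$-th disk is raised by $\delta T_i$,
the row can be shortened by about $\frac12\delta^2\sum(T_{i+1}-T_i)^2$. So the
row imposes a lower bound on a convex quadratic function, which is a nonconvex
condition. We stack many rows, and between them we put disks which pass the
displacements on from row to row and permute them. In this way we impose a system
of quadratic inequalities which confines the displacements to a thin
neighborhood of $K$.

There are two obstacles. First, nothing in the box is fastened down, so every
disk which serves as a constant has to be kept in place by the same buckling
conditions. Second, the construction needs a height which is too large by
$\delta$ and a width which is too small by a multiple of $\delta^2$, while a box
of given shape has only one parameter. We make up the difference with a
{\em filler}, whose size grows as $\delta\to0$. Much of \S\ref{sec:conf} is
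spent on showing that the filler stays rigid although it grows.

\tableofcontents

\section{Some quadratic inequalities}\label{sec:quad}

Rows of disks will give us only very special polynomials. In this section we
show that these suffice. We write $|\cdot|$ for the Euclidean norm and
$\|\cdot\|_1$ for the $\ell^1$-norm.

\begin{prop}\label{quad}
Let $K$ be as in Theorem A. There are constants $\tau,C_0>0$ with the following
property. For each $\eps\in(0,\frac14)$ there are an embedding
$K\subset[\frac23,\frac56]^N$, a continuous retraction $\pi$ of
$\Omega=\{u\in\R^N:\dist(u,K)\le\tau\}$ onto $K$, and polynomials
$$
F_k(u)=\sum_{l=1}^N(u_l^2-c_{kl}u_l)-n_k,\qquad n_k\in\Z,\quad 0\le k\le S,
$$
with $S\ge2$, such that:
\begin{enumerate}
\item $c_{kl}\in\{0,1\}$ for $k<S$. Moreover $c_{0l}=1$, $c_{S-1,l}=0$ and
$c_{Sl}=2$ for all $l$.
\item On $K$ we have $F_k\ge\eps$ for all $k$, and $F_0,F_S\le2\eps$.
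\item If $u\in\Omega$, $x=\pi(u)$ and $F_k(x)+\nabla F_k(x)\cdot(u-x)\ge-\eps$
for all $k$, then $\|u-x\|_1\le C_0\eps$.
\end{enumerate}
\end{prop}

The numbers $N$ and $S$ depend on $\eps$. It is essential that $C_0$ does not.

\begin{proof}
{\bf Step 1.} For large $D$, embed $K$ smoothly in the sphere
$$
\Big\{(\zeta,\tfrac34+y_2,\dots,\tfrac34+y_D):\ \sum y_i=0,\ \sum y_i^2=R^2\Big\}\subset\R^D .
$$
Here $|\zeta-\frac34|<0.01$, $0<R<0.01$, and $1,\zeta,\zeta^2+R^2$ are linearly
independent over $\Q$. The functions $\sum x_i$ and $|x|^2$ are constant on $K$.
So $K$ lies on a sphere centered at $\one=(1,\dots,1)$, and
\begin{equation}\label{sphere}
(\one-x)\cdot(y-x)=\tfrac12|y-x|^2\qquad(x,y\in K).
\end{equation}
A compact smooth submanifold with boundary has positive reach. By
\cite[Theorem 4.8]{Fe} there is therefore $\tau\in(0,0.1)$ such that each point
$z$ within distance $\tau$ of $K$ has a unique nearest point $x\in K$, which
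depends continuously on $z$, and
\begin{equation}\label{reach}
(z-x)\cdot(y-x)\le\frac{|z-x|\,|y-x|^2}{2\tau}\qquad(y\in K).
\end{equation}

{\bf Step 2.} Put $f_c(y)=|y|^2-c\cdot y$. Given a positive integer $M$, call
$c\in M^{-1}\Z^D$ {\em admissible} if the fractional part of $M\min_Kf_c$ lies
in $[\eps,2\eps]$. Adding $1/M$ to the first coordinate of $c$ lowers
$M\min_Kf_c$ by the irrational number $\zeta$. Hence there is $L$, independent
of $M$, such that every point of $\R^D$ is within $h=L/M$ of an admissible one.
The functions $f_{\one}$ and $f_{2\one}$ are constant on $K$, and their values
together with $1$ are linearly independent over $\Q$. By Kronecker's theorem we
can choose $M$ so that $\one$ and $2\one$ are admissible, $h\le\tau/2$ and
$Mh^2\le\eps$.

Let $N=DM$. Split the coordinates of $\R^N$ into $D$ blocks of size $M$, and let
$\bar u\in\R^D$ be the vector of block averages of $u$. Embed $K$ in $\R^N$ by
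repeating each coordinate $M$ times, and let $\pi(u)$ be the point of $K$
nearest to $\bar u$ in $\R^D$. For $c\in\Z^N$ put
$$
F_c(u)=|u|^2-c\cdot u-\lfloor M\min\nolimits_Kf_{\bar c}\rfloor .
$$
On $K$ the first two terms add up to $Mf_{\bar c}$. Our list $F_0,\dots,F_S$
consists of $F_{(1,\dots,1)}$, then all $F_c$ with $c\in\{0,1\}^N$ and $\bar c$
admissible, then $F_{(0,\dots,0)}+1$, and finally $F_{(2,\dots,2)}$. Assertions
(1) and (2) follow.

{\bf Step 3.} Let $u,x$ be as in (3). Put $z=\bar u-\bar x$, and let $u^\perp$
be obtained from $u$ by subtracting from each coordinate its block average. Let
$e=\tau z/|z|$, or $e=0$ if $z=0$, and let
$c^*=6\bar x-4\one+e\in[\frac13,\frac23]^D$. Then $2\bar x-c^*=4(\one-\bar x)-e$.
By \eqref{sphere} and \eqref{reach},
$f_{c^*}(y)-f_{c^*}(\bar x)\ge|y-\bar x|^2$ for $y\in K\subset\R^D$.

Choose an admissible $\bar c$ within $h$ of $c^*$; it lies in
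$[\frac14,\frac34]^D$. Then
$f_{\bar c}(y)-f_{\bar c}(\bar x)\ge|y-\bar x|^2-h|y-\bar x|\ge-h^2$ on $K$.
Choose $c\in\{0,1\}^N$ with block averages $\bar c$, placing the ones at the
largest coordinates of $u$ in each block. Then $F_c$ is in our list and
$F_c(x)\le2\eps+Mh^2\le3\eps$.

In the $i$-th block let $t$ be a number which separates the chosen coordinates
of $u$ from the others. Summing over this block,
$$
\sum(c_l-\bar c_i)u_l=\sum(c_l-\bar c_i)(u_l-t)\ge\tfrac14\sum|u_l-t|
\ge\tfrac18\sum|u_l-\bar u_i| .
$$
So the hypothesis for $F_c$ gives
$$
-4\eps\le\nabla F_c(x)\cdot(u-x)\le
4M(\one-\bar x)\cdot z-\tfrac12\tau M|z|-\tfrac18\|u^\perp\|_1 .
$$
The hypothesis for $F_S$ gives $2M(\one-\bar x)\cdot z\le3\eps$. Hence
$\frac12\tau M|z|+\frac18\|u^\perp\|_1\le10\eps$. Since
$\|u-x\|_1\le\sqrt D\,M|z|+\|u^\perp\|_1$, this proves (3).
\end{proof}

\section{Tableaux}\label{sec:tab}

A tableau is the combinatorial plan of a packing. Its entries and its spacers
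will be the disks, and its symbols will be their vertical displacements.

\begin{defn}
A {\bf tableau} of width $w$ and height $J$ is an array of symbols
$T_{ij}\in\{0,1,u_1,\dots,u_N\}$, with columns $1\le i\le w$ and rows
$0\le j\le J$ numbered from the bottom. Between rows $j$ and $j+1$ lies the
$j$-th {\bf layer}, which is of one of two kinds.
\begin{itemize}
\item A {\bf square} layer joins two equal rows. It {\bf links} $(i,j)$ to
$(i,j+1)$ for each $i$.
\item A {\bf triangular} layer carries {\bf spacers} at some of the positions
$i+\frac12$. Such a spacer links $(i,j)$ to $(i+1,j+1)$, and $(i+1,j)$ to
$(i,j+1)$. Every entry of the two rows must lie on a link of the layer.
\end{itemize}
The {\bf energy} of row $j$ is the polynomial $e_j=\sum_i(T_{i+1,j}-T_{ij})^2$.
\end{defn}

A {\em wire} is a path of links which meets each row at most once and along
which the symbol is constant. An entry $0$ is {\em held} if a wire joins it to
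the top row. An entry $1$ is {\em held} if a wire joins it to the bottom row.

A spacer is a {\em crossing} if each of its two links joins equal symbols. A
{\em step} is a pair of adjacent spacers which have $100$ below and $110$ above
them, or $001$ below and $011$ above them.

We describe most triangular layers by cutting the lower row into brackets. There
is a spacer between each two neighbors in the same bracket, and nowhere else.
The upper row is given by the following {\em moves}:
$$
\begin{array}{lll}
\text{swap:}&[st]\to ts&\text{for any symbols }s,t;\\
\text{rest:}&[0^k]\to0^k,\quad[1^k]\to1^k&k\ge2;\\
\text{growth:}&\langle1^k0^l\rangle\to1^{k+1}0^{l-1}&k\ge2,\ l\ge3.
\end{array}
$$
In each move every upper $1$ is linked to a lower $1$, and every lower $0$ to an
upper $0$. So in a tableau made of moves all constants are held. Also each
spacer is a crossing or belongs to a step. Swaps and rests can be run backwards
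with the same spacers. The {\em dual} of a tableau without variables is obtained
by rotating it through $180^\circ$ and exchanging $0$ and $1$. The dual of a
move is a move.

\section{Elementary tableaux}\label{sec:elem}

Fix the data of Proposition \ref{quad}. We construct four kinds of tableaux,
called {\em cells}. All have height $J_0=2S$ and only triangular layers.

\subsection{The end cell}
Its even rows are $10$ and its odd rows are $01$. Each layer is a swap.

\subsection{The variable cell}
Let $u=u_l$. Consider the words
$$
\begin{array}{ll}
V_0=111000\,u\,001111000,&\text{of energy }3+2u^2,\\
V_1=1101\,u\,00010110100,&\text{of energy }9+2(u^2-u),\\
V_2=11111001\,u\,1011100,&\text{of energy }7+2(u^2-2u).
\end{array}
$$
In $V_c$ the two neighbors of $u$ add up to $c$. These words are connected
through two further words $B,B'$ by the layers
$$
\begin{array}{rcll}
B&=&[111][00][u0][00][1111][000]&\to V_0,\\
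B&=&[11][10][0u][00][01][11][10][00]&\to V_1,\\
V_0&=&\langle111000\rangle[u0][01]\langle111000\rangle&\to B',\\
B'&=&\langle1111000\rangle[u1][01][111][00]&\to V_2 .
\end{array}
$$
The first two layers are reversible. In the cell of $u_l$, row $2k$ is
$V_{c_{kl}}$, row $J_0-1$ is $B'$, and the other odd rows are $B$. This is
possible by Proposition \ref{quad}(1).

\subsection{The adjusters}
The word $L=1100011000$ has energy $3$. It can rest, and it admits the layers
$$
[11][00][01][10][00]\to L'=1100100100,\qquad
\langle11000\rangle\langle11000\rangle\to L''=1110011100 .
$$
For $j\le J_0-2$, the adjuster $A_j$ has $L'$ in row $j$, $L''$ in row $J_0$,
and $L$ in all other rows. For $j=J_0-1$ and $j=J_0$, let $A_j$ be the dual of
$A_{J_0-j}$; its bottom row is $L$, and its top row is $L''$ or $1101101100$.
In all cases row $j$ of $A_j$ has energy $5$ and the other rows have energy $3$.

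\subsection{The filler}
This cell depends on an integer $m\ge1$. Its rows are
$$
\begin{array}{ll}
111\,(101\,111)^m\,100&\text{for }j=J_0,\\
111\,(000\,111)^m\,000&\text{for }0<j<J_0,\\
110\,(000\,010)^m\,000&\text{for }j=0.
\end{array}
$$
The first and last layers have spacers in all positions, and each of these is a
crossing or belongs to a step. The other layers consist of the rests $[111]$ and
$[000]$.

Every row has $2m+2$ maximal runs of equal symbols, so it has energy $2m+1$.
The $k$-th {\em band}, $0\le k\le2m+1$, consists of the $k$-th runs of all rows,
together with the spacers having a link with both ends in these runs. Each spacer
lies in exactly one band. The first and last bands are {\em outer}; their entries
are held by wires within the band. The other bands are {\em inner}. An inner band
of zeros has five entries in the bottom row, one in the top row, and three in
every other row, all centered on the same column. An inner band of ones has this
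shape turned upside down.

\section{Fitting a tableau into the box}\label{sec:fit}

\subsection{The sum of the cells}

Place the following cells side by side, from left to right, with no spacers
between them: an end cell; one adjuster $A_j$ for each odd $j$; the filler; the
$N$ variable cells; some further adjusters; an end cell.

In an even row each cell begins with $1$ and ends with $0$. The energies listed
in \S\ref{sec:elem} show that $e_{2k}-2F_k$ is an odd integer. A further adjuster
$A_j$ adds $6$ to $e_j$ and $4$ to the energy of every other row. So we can
choose the further adjusters, independently of $m$, so that for some integer $\rho$
\begin{equation}\label{energy}
e_{2k}=\rho+2F_k\quad(0\le k\le S),\qquad
e_j\ge\rho+2\ \text{ on }[0,1]^N\quad(j\text{ odd}).
\end{equation}
Here $\rho-2m$ does not depend on $m$.

Next we increase the height. Let $a,b\ge0$ be integers. The layer between rows
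$1$ and $2$ consists of swaps and rests. Replace it by $2b+1$ layers which go back
and forth between these two rows. Then insert $a$ square layers at the last copy
of row $2$. Call the result $T$. Its width is $w=6m+\text{const}$ and its height
is $J=J_0+2b+a$. Its first two and its last two layers are triangular.

From now on $j$ numbers the rows of $T$. Put $\chi_j=1$ if row $j$ is a copy of an
odd row, and $\chi_j=0$ otherwise. Let $j(k)$ be a copy of row $2k$, so that
$j(0)=0$ and $j(S)=J$. Put $E_{ij}=\sum_{i'<i}(T_{i'+1,j}-T_{i'j})^2$. The
{\em core} is the set of entries which are not in inner bands. It meets a number
of columns which is independent of $m,a,b$. Inspection of the cells gives:
\begin{itemize}
\item[(T1)] Each constant in the core is held by a wire in the core. Each variable
occurs once in each row, and its occurrences form a wire. Each of these wires
stays within $16$ consecutive columns.
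\item[(T2)] Each $1$ in row $0$ is next to a $0$. Each $0$ in row $J$ is next to a $1$.
\item[(T3)] If $i$ is the first column of the filler, then $E_{ij}-\chi_j$ is
independent of $j$.
\end{itemize}
For (T3), note that in an odd row the left end cell and its junction with the
next cell lose one unit of energy, and one adjuster gains two.

\subsection{Choice of the parameters}

We rescale so that the disks have diameter $1$. Let $\cP$ be the space of packings
with one disk for each entry and each spacer of $T$, and with centers in
$[0,W]\times[0,H]$. If $H+1=\lambda(W+1)$, then $\cP$ is a rescaled copy of
$\Conf_\lambda(n,r)$, where $r=1/(2W+2)$.

For small $\delta>0$ put $\kappa=1-\sqrt{1-\delta^2}$. Give each triangular layer
the thickness $\sqrt3$ and each square layer the thickness $1+\delta^{7/2}$. Let
$h_j$ be the total thickness below row $j$. We require
\begin{equation}\label{box}
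H=h_J+\delta,\qquad|W-(w-1-\kappa\rho)|<\delta^3,\qquad H+1=\lambda(W+1).
\end{equation}

\begin{lem}\label{param}
For each large $m$ there are $a\sim6\lambda m$, $b=O(m^{7/9})$ and a nonempty open
interval of values of $W$ for which \eqref{box} has a solution with
$m^{-8/9}<\delta<2m^{-8/9}$.
\end{lem}

\begin{proof}
Put $\psi(\delta)=\lambda(w-\kappa\rho)-J_0\sqrt3-\delta-1$. We first solve
$\psi(\delta)=2b\sqrt3+a+a\delta^{7/2}$, which is \eqref{box} with
$W=w-1-\kappa\rho$. On the given range of $\delta$ we have $\psi\sim6\lambda m$, and
the values of $\psi$ fill an interval of length at least $\lambda m^{-7/9}$.

The quadratic irrational $2\sqrt3$ has bounded partial quotients. So for a
suitable constant $c$ and every $Q\ge1$, the numbers $2b\sqrt3$ with $0\le b\le Q$
meet each interval of length $c/Q$ modulo $1$. Hence some $2b\sqrt3+a$ with
$b=O(m^{7/9})$ lies in the middle third of our interval. Since
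$a\delta^{7/2}=O(m^{-19/9})$, the intermediate value theorem gives a solution
$\delta$. Finally, $H$ is strictly increasing in $\delta$, so a small variation of
$\delta$ gives an interval of values of $W$.
\end{proof}

\begin{conv}
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $m\to\infty$. They may depend on
$K,\lambda,\eps$ and are uniform in everything else. The letter $C$ denotes
constants which depend only on $K$, and not on $\eps$. We take $\eps$ small, and
then $m$ large. By Lemma \ref{param},
\begin{equation}\label{sizes}
m,\ w,\ a=O(\delta^{-9/8}),\qquad J_0+2b=O(\delta^{-7/8}).
\end{equation}
\end{conv}

\subsection{The standard packings}

The {\em nominal position} of the entry $(i,j)$ is $(i-1,h_j)$. That of the spacer
at $i+\frac12$ in layer $j$ is $(i-\frac12,h_j+\frac{\sqrt3}2)$; we count this
spacer in column $i$. A {\em contact} is a pair of disks of one of the following
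kinds: neighbors in a row; adjacent spacers; a spacer and one of its four entries;
the ends of a link in a square layer. All other pairs have nominal distance at
least $\sqrt2$.

For a vector $v=(\xi,\eta)$ put
$$
\alpha(v)=\eta+\xi/\sqrt3,\qquad\beta(v)=\eta-\xi/\sqrt3 .
$$
These forms govern the diagonal contacts, because
\begin{equation}\label{diag}
\big|(\tfrac12,\tfrac{\sqrt3}2)+v\big|^2=1+\sqrt3\,\alpha(v)+|v|^2,\qquad
\big|(-\tfrac12,\tfrac{\sqrt3}2)+v\big|^2=1+\sqrt3\,\beta(v)+|v|^2 .
\end{equation}

Let $x\in K$, and substitute $x_l$ for $u_l$ in $T$. We define a configuration
$q(x)$. Put $\nu=\delta^{1/16}$, and let $t_j\in[0,1]$ be the proportion of the
triangular layers which lie below row $j$. Put $T^*_{ij}=T_{ij}$ in the filler and
$T^*_{ij}=(1-\nu)T_{ij}+\nu t_j$ elsewhere. Let $\mu_i=O(1)$ be the number of
$i'<i$ for which the columns $i',i'+1$ are not both in the filler. Place the
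entry $(i,j)$ at
$$
q_{ij}=\big(i-1-\kappa(E_{ij}-\chi_j)+2\nu\delta^2\mu_i,\ \ h_j+\delta T^*_{ij}\big).
$$

By (T3), the entries of the $k$-th band are moved from their nominal positions by
a common vector $(\text{const}-k\kappa,\ \delta T_{ij})$. Move the spacers of the
band by the same vector. Outside the filler, place the spacer at $i+\frac12$ in
layer $j$ at
$$
q_{ij}+\big(\tfrac12,\ \tfrac{\sqrt3}2+\tfrac12\nu\delta(t_{j+1}-t_j)\big)
+(1-\nu)\delta z\,\big(-\tfrac{\sqrt3}2,\tfrac12\big),
$$
where $z=T_{i+1,j}-T_{ij}$ for a swap and $z=0$ for the other moves.

Each disk is within $o(1)$ of its nominal position. Since $E_{ij}-E_{ij'}=O(1)$,
the horizontal offset of two entries in equal or adjacent columns is the nominal
one up to $O(\delta^2)$. It is zero across a square layer.

\begin{lem}\label{standard}
The configuration $q(x)$ belongs to $\cP$, and all its abscissae are at most
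$W-\eps\delta^2/2$.
\end{lem}

\begin{proof}
The ordinates lie in $[0,H]$ and the abscissae are nonnegative. By \eqref{energy}
and Proposition \ref{quad}(2), $e_j-\chi_j\ge\rho+2\eps$. So the last abscissa in
each row is at most $W-2\kappa\eps+o(\delta^2)$. It remains to check the contacts.
Those in square layers have length $1+\delta^{7/2}$.

In the filler, a contact within a band has its nominal length. A horizontal
contact between two bands has the vector $(1-\kappa,\pm\delta)$, of length $1$. A
diagonal contact between two bands occurs only at a step. Its upper disk is in a
band of ones and its lower disk in a band of zeros, so its vector is
$(\pm\frac12+O(\delta^2),\frac{\sqrt3}2+\delta)$.

Any other contact in a row has a vector $(1-\kappa t^2+2\nu\delta^2,\ \delta t^*)$
with $|t|\le1$ and $|t^*-t|\le\nu$. As $2\kappa=\delta^2+O(\delta^4)$, its squared
length is at least $1+2\nu\delta^2-O(\delta^4)$, and is $1+o(\delta^2)$. Adjacent
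spacers outside the filler differ by the same vector as two neighbors in the row
below them.

Finally consider a spacer outside the filler. In all three moves
$T_{i+1,j+1}=T_{ij}$ and $T_{i+1,j}\le T_{ij}+z\le T_{i,j+1}$. The forms
$\alpha,\beta$ take the values $0,1$ on $(-\frac{\sqrt3}2,\frac12)$. So for each of
the four contacts, oriented upwards, the relevant form in \eqref{diag} is at least
$\frac12\nu\delta(t_{j+1}-t_j)-O(\delta^2)$. This is positive, because by
\eqref{sizes} the first term is at least a constant times $\delta^{31/16}$.
\end{proof}

\section{The confinement theorem}\label{sec:conf}

For $p\in\cP$ define $u=u(p)\in\R^N$ by requiring that the disk with the $l$-th
variable in the top row have ordinate $h_J+\delta((1-\nu)u_l+\nu)$. If $u\in\Omega$,
put $x=x(p)=\pi(u)$. Note that $x(q(x))=x$ for $x\in K$.

The {\em deviation} $v=(\xi,\eta)$ of a disk is its position in $p$ minus its
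position in $q(x)$. We write $\alpha_P,\beta_P$ for the values of $\alpha,\beta$ on
the deviation of a disk $P$. Let $U_i$ be the largest $|v|$ in column $i$.

Put $\theta=\eps^{2/3}$. We assume that $144\theta^2\le\eps$ and $2\theta<\tau$. Let
$\cN\subset\cP$ be the closed set defined by
\begin{equation}\label{nbhd}
u\in\Omega,\qquad\sum_iU_i^2\le\theta^2\delta^2,\qquad
|\xi_{ij}|\le\delta^{15/8}\ \text{ for all entries }(i,j).
\end{equation}
It contains $q(K)$.

\begin{thm}\label{confine}
If $\eps$ is small and $m$ is large, then $\cN$ is open in $\cP$.
\end{thm}

We fix $p\in\cN$ and show that it satisfies \eqref{nbhd} with room to spare. To
begin with, the two disks of a link in a square layer have horizontal offset at
most $2\delta^{15/8}$. So their vertical offset is at least $1-4\delta^{15/4}$, and
\begin{equation}\label{sq}
\eta_{i,j+1}\ge\eta_{ij}-2\delta^{7/2}\qquad\text{in a square layer.}
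\end{equation}

\subsection{The inequality of a row}

Let $\Delta$ denote the difference between columns $i+1$ and $i$ in row $j$. Put
$\delta'=\delta/(1-\kappa)$ and
$$
G_{ij}=\Delta\xi+\delta'\,\Delta T\,\Delta\eta,\qquad
\Lambda_j=-\sum_i\Delta T\,\Delta\eta=\sum_i\ell_{ij}\eta_{ij}.
$$
Here $\ell_{ij}$ is the sum of $T_{i'j}-T_{ij}$ over the neighbors $i'$ of $i$. Thus
$\ell_{ij}\ge0$ at a $0$ and $\ell_{ij}\le0$ at a $1$. At the variable $u_l$ in row
$j(k)$ it equals $c_{kl}-2x_l=-\partial_lF_k(x)$.

If $\Delta q=(X,Y)$, the condition $|\Delta p|\ge1$ reads
$$
2X\Delta\xi+2Y\Delta\eta\ge1-|\Delta q|^2-|\Delta v|^2 .
$$
In the filler $|\Delta q|=1$ and $Y/X=\delta'\Delta T$. For the $O(1)$ other contacts
of the row, $|\Delta q|^2=1+o(\delta^2)$ and $Y/X=\delta'\Delta T+o(\delta)$. Also
$\sum_i|\Delta v|^2\le4\theta^2\delta^2$. Hence the negative parts of the $G_{ij}$ satisfy
\begin{equation}\label{neg}
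\sum_iG_{ij}^-\le3\theta^2\delta^2 .
\end{equation}
The side walls give
\begin{equation}\label{row}
\sum_iG_{ij}+\delta'\Lambda_j=\xi_{wj}-\xi_{1j}\le\kappa(e_j(x)-\rho)+\delta^3 .
\end{equation}
The right side is $O(\delta^2)$.

\subsection{Horizontal deviations}

Let $B$ be an inner band of zeros, and number its three middle columns $1,2,3$. Put
$$
\sigma_j=\eta_{1j}+\eta_{3j},\quad g_j=\xi_{3j}-\xi_{1j}\quad(j<J),
\qquad\sigma_J=2\eta_{2J},\quad g_J=0,
$$
and let $\Gamma_B=\sum_{j<J}(\sigma_j-\sigma_{j+1})^+$. In $q(x)$ the bottom row of
$B$ lies on the floor, so $\eta\ge0$ there. Hence
\begin{equation}\label{sigma}
-\Gamma_B\le\sigma_j\le\sigma_J+\Gamma_B .
\end{equation}
The contribution of $B$ to $\Lambda_j$ is $\sigma_j$ if $j\ge1$, and is nonnegative if
$j=0$. So it is always at least $-\Gamma_B$.

For an inner band of ones we turn the box upside down, replacing $\eta$ by $-\eta$
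and $j$ by $J-j$. Everything we say about bands of zeros then applies to it. Let
$\Gamma=\sum_B\Gamma_B$, summed over all inner bands.

\begin{lem}\label{horiz}
We have $\Gamma=o(\delta)$, and $\xi_{ij}=O(\delta^2)$ for all entries.
\end{lem}

\begin{proof}
Consider a triangular layer $j<J-1$ of an inner band $B$ of zeros. Call its lower
disks $1,2,3$, its upper disks $1',2',3'$, and the two spacers between them $s,t$.
Let $U_B$ be the largest $U_i$ in these three columns. Up to errors $CU_B^2$, the
contacts give, by \eqref{diag},
$$
\alpha_1\le\alpha_s,\quad\beta_s\le\beta_{1'},\quad
\beta_3\le\beta_t,\quad\alpha_t\le\alpha_{3'},\quad\xi_s\le\xi_t .
$$
Since $\alpha-\beta=2\xi/\sqrt3$, we obtain, up to such an error,
\begin{equation}\label{triple}
\alpha_1+\beta_3\le\beta_{1'}+\alpha_{3'} .
\end{equation}
In the last layer we use instead $\alpha_1\le\alpha_s\le\alpha_{2'}$ and
$\beta_3\le\beta_t\le\beta_{2'}$. In both cases
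$$
\sigma_j-\sigma_{j+1}\le|g_j|+|g_{j+1}|+CU_B^2 .
$$
Note that the shift of one row relative to the next has cancelled.

Let $G=\max_j\sum_i|G_{ij}|$. For $j<J$, the number $g_j$ is the sum of two terms
$G_{ij}$ which belong to contacts inside $B$. We sum over all bands and layers,
using \eqref{sq} and \eqref{sizes}:
$$
\Gamma=O\big(\delta^{-7/8}(G+\delta^2)\big)+O(ma\delta^{7/2})
=O(\delta^{-7/8}G+\delta^{9/8}).
$$
The core contributes $O(\delta)$ to $\Lambda_j$, so $\Lambda_j\ge-\Gamma-O(\delta)$.
Then \eqref{neg} and \eqref{row} give $G=O(\delta\Gamma+\delta^2)$. Thus
$\Gamma=O(\delta^{1/8}\Gamma+\delta^{9/8})$. It follows that $\Gamma=O(\delta^{9/8})$
and $G=O(\delta^2)$.

The same two inequalities give $\Lambda_j\le O(\delta)$. So the absolute values of
the contributions of the inner bands to $\Lambda_j$ add up to $O(\delta)$. Hence all
partial sums of $\sum_i\Delta T\,\Delta\eta$ are $O(\delta)$. Summing the definition
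of $G_{ij}$, we get $\xi_{ij}-\xi_{1j}=O(\delta^2)$. Finally, the walls give
$\xi_{1j}\ge-O(\delta^2)$ and $\xi_{wj}\le O(\delta^2)$.
\end{proof}

Let $y_{ij}=\delta T^*_{ij}+\eta_{ij}$ be the height of an entry above $h_j$. Apply
\eqref{diag} to the two contacts which make up a link through a spacer, and add. By
Lemma \ref{horiz} the horizontal offset of the ends of the link is
$\pm1+O(\delta^2)$. Therefore
\begin{equation}\label{link}
y_{\rm upper}\ge y_{\rm lower}-O(\delta^2)\qquad
\text{for each link in a triangular layer.}
\end{equation}

\subsection{Vertical deviations in the core}

For an inner band put $M_B=|\sigma_J|+\Gamma_B$. By \eqref{sigma}, $|\sigma_j|\le M_B$
for all $j$. Let $Y_i$ be the largest $|\eta_{ij}|$ among the core entries of column
$i$, or $0$ if there are none.

\begin{lem}\label{core}
$\sum_iY_i+\sum_BM_B\le C\eps\delta$.
\end{lem}

\begin{proof}
By \eqref{sq}, \eqref{link} and \eqref{sizes}, $y$ decreases by at most $o(\delta)$
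along any ascending path of links. Every entry lies on such a path from row $0$ to
row $J$, so $-o(\delta)\le y\le\delta+o(\delta)$. Since $T^*=T+o(1)$, we conclude:
\begin{itemize}
\item $\eta\ge-o(\delta)$ at each $0$, and $\eta\le o(\delta)$ at each $1$;
\item $\eta$ decreases by at most $o(\delta)$ along an ascending wire.
\end{itemize}
Let $P_k$ be the contribution of all constant entries to $\Lambda_{j(k)}$. It has one
term for each core constant and one for each inner band. The negative parts of these
terms add up to $o(\delta)$.

Let $\delta z_k\in\R^N$ list the vertical deviations of the variables in row $j(k)$.
Then $z_k\le z_S+o(1)$ coordinatewise, and $z_S=(1-\nu)(u-x)$. Combine
\eqref{energy}, \eqref{neg} and \eqref{row}, and divide by $\delta\delta'$. As
$3\theta^2<\eps/2$, we get
\begin{equation}\label{lin}
F_k(x)+\nabla F_k(x)\cdot z_k\ \ge\ P_k/\delta-\eps/2\ \ge\ -\eps/2-o(1).
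\end{equation}
For $k<S$ all coordinates of $\nabla F_k(x)$ are at least $\frac13$. So we may replace
$z_k$ by $u-x$ on the left at a cost of $o(1)$, and the same is true for $k=S$.
Proposition \ref{quad}(3) now gives $\|z_S\|_1\le C_0\eps$.

Take $k=0$ in \eqref{lin}. Since $F_0(x)\le2\eps$, we find
$\nabla F_0(x)\cdot(z_S-z_0)\le C\eps$. The vector $z_S-z_0$ is nonnegative up to
$o(1)$, so $\|z_0\|_1\le C\eps$. Using \eqref{lin} once more, for $k=0$ and $k=S$, we
get $P_0,P_S\le C\eps\delta$.

By (T2), $|\ell_{ij}|\ge1$ at the ones of the bottom row and at the zeros of the top
row. So the sum of $|\eta|$ over the core entries of these two kinds is at most
$C\eps\delta$, and so is $\sum_B|\sigma_J|$. By (T1) and the two facts listed above,
$|\eta|$ at any core constant is at most $|\eta|$ at one such entry within $16$
columns, plus $o(\delta)$. At an occurrence of $u_l$ it is at most
$\delta(|z_{0,l}|+|z_{S,l}|)+o(\delta)$. The core meets $O(1)$ columns, and the lemma
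follows.
\end{proof}

\subsection{The remaining disks}

\begin{proof}[Proof of Theorem \ref{confine}]
{\bf Entries of inner bands.} Let $B$ be an inner band of zeros. In this part all
inequalities hold up to $O(\delta^2)$. By \eqref{sq}, the total loss in all square
layers is of this order, so we may follow links through them and through one
triangular layer.

Going down, $\eta_{2j}\ge\frac12\sigma_{j'}$ for some $j'<j$, if $j\ge1$. Hence
$\eta_{2j}\ge-M_B$ for all $j$. Going down again, $\eta_{1j},\eta_{3j}\ge-M_B$ for
$j<J$. As their sum is $\sigma_j$, also $\eta_{1j},\eta_{3j}\le2M_B$. Going up, we get
$\eta_{2j}\le2M_B$ for $j\le J-2$, since the last two layers are triangular. The two
outermost disks in row $0$ have $\eta\ge0$ and are linked to $(1,1)$ and $(3,1)$, so
they too have $\eta\le2M_B$.

As $\eta_{2J}=\sigma_J/2$, only an upper bound for $\eta_{2,J-1}$ is missing. Let column
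$0$ be the last column of the band to the left of $B$. The last layer has a step over
the columns $0,1,2$. The derivation of \eqref{triple} applies to it and gives
$$
\eta_{0,J-1}+\eta_{2,J-1}\le\eta_{0J}+\eta_{2J}.
$$
Here $\eta_{0J}\le0$ because of the ceiling. The entry $(0,J-1)$ is in the core or in an
edge column of an inner band of ones, so it has been estimated already.

Thus on $B$ we have $|\eta|\le C\omega_B+O(\delta^2)$, where $\omega_B$ is the sum of
the numbers $M_{B'}$ and $Y_i$ for $B$ and its two neighboring bands.

\smallskip
{\bf Spacers.} Let $\omega$ be the largest $|\eta|$ among the entries just below and
above a crossing or a step. The contacts which we now use have length $1$ in $q(x)$
in the filler, and $1+o(\delta)$ elsewhere. Accordingly, our inequalities hold up to
$O(\delta^2)$ in the filler, and up to $o(\delta)$ in the $O(1)$ other columns.

At a crossing, each of $\alpha$ and $\beta$ lies between its values at the ends of a
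link. So $|v|\le C\omega$. At a step $100\to110$ with spacers $s,t$, both links which
rise to the right join equal symbols, so $|\alpha_s|,|\alpha_t|\le\omega$. The upper left
contact of $s$ gives $\beta_s\le\omega$. The lower right contact of $t$ gives
$\beta_t\ge-\omega$. The contact of $s$ with $t$ gives $\xi_s\le\xi_t$, whence
$\beta_t\le\beta_s+2\omega$. So again $|v|\le C\omega$ for both spacers. The other kind
of step is the mirror image of this one.

\smallskip
{\bf Conclusion.} Together with Lemmas \ref{horiz} and \ref{core}, these estimates give
$$
\sum_iU_i^2\le C\Big(\sum_iY_i+\sum_BM_B\Big)^2+O(w\delta^4)+o(\delta^2)
\le C\eps^2\delta^2 .
$$
For small $\eps$ we have $C\eps^2<\eps^{4/3}=\theta^2$. Moreover
$|\xi_{ij}|=O(\delta^2)<\delta^{15/8}$, and $|u-x|\le2\theta<\tau$. So \eqref{nbhd} holds
on a neighborhood of $p$ in $\cP$.
\end{proof}

\section{Realization of manifolds by components}\label{sec:real}

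\begin{proof}[Proof of Theorem A]
Choose $\eps$ and $m$ as in Theorem \ref{confine}. We deform $\cN$ onto $q(K)$. The
segment from $p$ to $q=q(x(p))$ need not consist of packings, so we first stretch $q$
horizontally. Put
$$
\varphi(t)=18\sum_iU_i^2\cdot{\rm length}\big([0,t]\cap[i-3,i+1]\big).
$$
For $0\le s\le1$, let $q^s$ be the image of $q$ under $(X,Y)\mapsto(X+s\varphi(X),Y)$.
This map does not decrease distances, and
$\varphi\le72\theta^2\delta^2\le\eps\delta^2/2$. So $q^s\in\cP$ by Lemma \ref{standard}.

For a pair $e$ of disks, in columns $i$ and $i'$, let $p_e,q_e,q^1_e$ be the differences
of their centers. We claim that
\begin{equation}\label{inner}
p_e\cdot q^1_e\ge1 .
\end{equation}
Suppose first that the two disks have different nominal abscissae. Then the horizontal
components of $p_e$ and $q_e$ have the same sign and absolute value at least $\frac13$.
Let $U=\max(U_i,U_{i'})$. The stretching increases the horizontal offset by at least
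$6U^2$. Since $|p_e|,|q_e|\ge1$ and $|p_e-q_e|\le2U$,
$$
p_e\cdot q^1_e\ge p_e\cdot q_e+2U^2\ge1-\tfrac12|p_e-q_e|^2+2U^2\ge1 .
$$
If $e$ is a link in a square layer, then
$p_e\cdot q^1_e\ge(1-4\delta^{15/4})(1+\delta^{7/2})\ge1$. Any other pair with equal
nominal abscissae has nominal distance at least $\sqrt3$, and then
$p_e\cdot q^1_e\ge3-o(1)$. This proves \eqref{inner}.

By \eqref{inner}, $|(1-t)p_e+tq^1_e|\ge1$ for $0\le t\le1$. So the segment from $p$ to
$q^1$ lies in $\cP$. Follow it, and then go from $q^1$ to $q^0=q(x(p))$ through the $q^s$.
This path depends continuously on $p$, and it is constant if $p\in q(K)$. It stays in
$\cN$, because $\cN$ is open and closed. Hence $q(K)$ is a strong deformation retract of
$\cN$. The map $q$ is an embedding, since $x(q(x))=x$. As $K$ is connected, $\cN$ is a
component of $\cP$.

In $\cN$ each disk is within $o(1)$ of its nominal position. So $\cN$ is disjoint from its
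images under the nontrivial elements of $S_n$, which proves the assertion about unordered
configurations. Lemma \ref{param} supplies the interval of radii. Finally, both $n$ and
the area $(W+1)(H+1)$ are $(1+o(1))wa$, so the density tends to $\pi/4$.
\end{proof}

\begin{proof}[Proof of Corollary C]
For rational $r$ one can compute a triangulation of $\Conf_1(n,r)$ \cite[Chapter 5]{BPR}.
From it one gets an algebraic point and a presentation of the fundamental group of each
component. Given a finite presentation of a group $G$, search through all $n$, all rational
$r$, all components and all sequences of Tietze transformations until a component with
fundamental group $G$ is found. The search stops, because Theorem A provides an open
interval of radii. An algorithm as in the corollary would therefore decide whether $G$ is
trivial. This is impossible by the Adian--Rabin theorem \cite{Rab}.
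\end{proof}

\section{Earlier work on spaces of hard disks}\label{sec:hist}

Hard disks in a box are an old model in statistical mechanics. Topologists took up their
configuration spaces after the survey \cite{Di}, which asked about connectivity and Betti
numbers. Baryshnikov, Bubenik and Kahle \cite{BBK} showed that the homotopy type can change
only at radii which admit a mechanically balanced configuration. They found the first such
radius in a rectangular box and studied the chain which buckles there. The rows of our
tableaux are chains of this kind. Carlsson, Gorham, Kahle and Mason \cite{CGKM} explored
five disks in the square numerically. For a round container, Alpert \cite{Al} studied which
cohomology classes survive as the disks grow. Ramsey \cite{Ra} determined the homotopy types
for four disks in it and found nontrivial higher homotopy groups for more disks.

More is known about two related families which have combinatorial models. For disks in a
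strip, see Alpert, Kahle and MacPherson \cite{AKM} and Alpert and Manin \cite{AM}. For
axis-parallel squares in a rectangle, see \cite{ABKMS} and the recent papers \cite{GKW,PWZ}.

Encoding polynomial conditions by a sum of elementary pieces is the usual method for proving
universality. See Mn\"ev \cite{Mn} for point configurations and polytopes, and Kapovich and
Millson \cite{KM} for linkages. Abrahamsen, Miltzow and Seiferth \cite{AMS} used very small
displacements in a nearly tight packing as variables, to show that several packing problems
are complete for the existential theory of the reals. Their pieces are shaped according to
the given system of equations, whereas ours are equal disks in a fixed box. The convexity
argument based on \eqref{inner} is a form of the observation, used by Connelly \cite{Co},
that a first-order motion of a packing extends to an actual motion.

\begin{thebibliography}{ABKMS}

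\bibitem[AMS]{AMS} M.~Abrahamsen, T.~Miltzow, N.~Seiferth, {\em Framework for
$\exists\R$-completeness of two-dimensional packing problems}, Proc.\ 61st IEEE FOCS (2020),
1014--1021.

\bibitem[Al]{Al} H.~Alpert, {\em Restricting cohomology classes to disk and segment
configuration spaces}, Topology Appl.\ 230 (2017), 51--76.

\bibitem[ABKMS]{ABKMS} H.~Alpert, U.~Bauer, M.~Kahle, R.~MacPherson, K.~Spendlove,
{\em Homology of configuration spaces of hard squares in a rectangle}, Algebr.\ Geom.\ Topol.\
23 (2023), 2593--2626.

\bibitem[AKM]{AKM} H.~Alpert, M.~Kahle, R.~MacPherson, {\em Configuration spaces of disks in
an infinite strip}, J.\ Appl.\ Comput.\ Topol.\ 5 (2021), 357--390.

\bibitem[AM]{AM} H.~Alpert, F.~Manin, {\em Configuration spaces of disks in a strip, twisted
algebras, persistence, and other stories}, Geom.\ Topol.\ 28 (2024), 641--699.

\bibitem[BBK]{BBK} Y.~Baryshnikov, P.~Bubenik, M.~Kahle, {\em Min-type Morse theory for
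configuration spaces of hard spheres}, Int.\ Math.\ Res.\ Not.\ 2014, no.~9, 2577--2592.

\bibitem[BPR]{BPR} S.~Basu, R.~Pollack, M.-F.~Roy, {\em Algorithms in Real Algebraic
Geometry}, 2nd ed., Springer, 2006.

\bibitem[CGKM]{CGKM} G.~Carlsson, J.~Gorham, M.~Kahle, J.~Mason, {\em Computational topology
for configuration spaces of hard disks}, Phys.\ Rev.\ E 85 (2012), 011303.

\bibitem[Co]{Co} R.~Connelly, {\em Rigid circle and sphere packings. Part I: Finite packings},
Structural Topology 14 (1988), 43--60.

\bibitem[Di]{Di} P.~Diaconis, {\em The Markov chain Monte Carlo revolution}, Bull.\ Amer.\
Math.\ Soc.\ 46 (2009), 179--205.

\bibitem[Fe]{Fe} H.~Federer, {\em Curvature measures}, Trans.\ Amer.\ Math.\ Soc.\ 93 (1959),
418--491.

\bibitem[GKW]{GKW} J.~Gonz\'alez, M.~Kahle, N.~Wawrykow, {\em The 15 Puzzle and homological
stability in the space direction}, arXiv:2602.21300.

\bibitem[KM]{KM} M.~Kapovich, J.~J.~Millson, {\em Universality theorems for configuration
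spaces of planar linkages}, Topology 41 (2002), 1051--1107.

\bibitem[Mn]{Mn} N.~E.~Mn\"ev, {\em The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties}, Lecture Notes in Math.\ 1346,
Springer, 1988, 527--543.

\bibitem[PWZ]{PWZ} M.~Pham, N.~Wawrykow, J.~Zweiback, {\em The first homology of
square-section braid groups}, arXiv:2610.12633.

\bibitem[Rab]{Rab} M.~O.~Rabin, {\em Recursive unsolvability of group theoretic problems},
Ann.\ of Math.\ 67 (1958), 172--194.

\bibitem[Ra]{Ra} P.~Ramsey, {\em Thick braids and other non-trivial homotopy in configuration
spaces of hard discs}, arXiv:2311.16776.

\end{thebibliography}

\end{document}
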